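# On the derived McKay correspondence for wild quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a wild linear action in characteristic $p$, the equivariant derived category is never equivalent to the derived category of a resolution of the quotient. We show that it is instead a Verdier quotient of the latter, for all canonical linear $\mathbb Z/p$- and $\alpha_p$-quotients, and for $\mathrm{GL}_n(\mathbb F_q)$ and the Frobenius kernels of $\mathrm{GL}_n$ acting on sufficiently many vectors. This gives a solution of Yasuda's problem on the derived wild McKay correspondence for these three families, each of which contains crepant cases. We also construct a simultaneous resolution of the Tate–Oort family of linear quotients, which answers a question of Posva and Yasuda.

## 1. Introduction

We fix an algebraically closed field $k$ of characteristic $p>0$. Let $G$ be a finite group scheme acting linearly on an affine space $V$, and let $X=V/G$. This article compares $D^b([V/G])$ with the derived category of a resolution of $X$ when $G$ is *wild*, that is, not linearly reductive.

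In characteristic $0$, the derived McKay correspondence predicts that the two categories are equivalent when the resolution is crepant [KV00, BKR01]; see [Lie22] for linearly reductive group schemes. For wild $G$ this always fails, because equivariant sheaves have extensions in arbitrarily high degree. Yasuda asked for a wild version in [Yas23, Problem 12.1].

We propose to replace the equivalence by a *localization*: an exact functor $\Phi\colon\mathcal B\to\mathcal D$ inducing an equivalence $\mathcal B/\ker\Phi\cong\mathcal D$. We consider the following cases, where $n\ge2$ and $q$ is a power of $p$.

- **(I)** $G$ is $\mathbb Z/p$ or $\alpha_p$, acting with Jordan blocks of sizes $d_1+1,\dots,d_l+1\le p$, and $\mathbb D=\sum_\lambda d_\lambda(d_\lambda+1)/2\ge p$.
- **(II)** $G=\mathrm{GL}_n(\mathbb F_q)$ and $V=(k^n)^{\oplus m}$, with $m\ge n(q-1)$.
- **(III)** $G$ is the kernel of the $q$-power Frobenius of $\mathrm{GL}_n$ and $V=(k^n)^{\oplus m}$, with $m\ge nq$.

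For $\mathbb D\ge2$, the inequality in (I) says exactly that $X$ is canonical [Yas19, PY26].

**Theorem 1** (Theorems 4.3 and 5.5, Propositions 6.1 and 6.2). *In each case there is a smooth tame Deligne–Mumford stack $\mathcal W$, which is a variety in cases (II) and (III), and a proper birational morphism $g\colon\mathcal W\to X$ such that:*

1. *$K_{\mathcal W}-g^*K_X$ is effective, and is zero exactly when the stated inequality is an equality;*
2. *there is a $k[X]$-linear localization*
$$\Phi\colon D^b(\mathcal W)\longrightarrow D^b([V/G])$$
*which is the identity over the locus where $G$ acts freely;*
3. *there is an object $\mathcal P\in D^b(\mathcal W)$ with $H^i(\Phi F)=\operatorname{Hom}(\mathcal P,F[i])$, whose endomorphism ring is the skew group algebra $k[V]\#G$ and whose other self-extensions vanish.*

In particular $(k^n)^{\oplus n(q-1)}/\mathrm{GL}_n(\mathbb F_q)$ has a projective crepant resolution for all $n$ and $q$. This resolution and the object $\mathcal P$ play for $\mathrm{GL}_n(\mathbb F_q)$ the roles that the Hilbert scheme and the Procesi bundle play for the symmetric group [Hai01].

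For groups of order $p$ we can say more. We define a category $\mathcal M$ generated by objects $\mathcal R_1,\dots,\mathcal R_p$, one for each *indecomposable* representation of $G$. It behaves as the equivariant category does in the tame case.

**Theorem 2** (Theorem 4.4). *Let $G$ be $\mathbb Z/p$ or $\alpha_p$, and assume only that $\mathbb D\ge2$. Then $D^b([V/G])$ is a localization of $\mathcal M$, and the $\mathcal R_j$ form a basis of $K_0(\mathcal M)$. Moreover:*

1. *if $\mathbb D\ge p$, then $D^b(\mathcal W)$ has a semi-orthogonal decomposition into $\mathcal M$ and $\mathbb D-p$ copies of $D^b(\mathbb A^l)$;*
2. *if $\mathbb D\le p$, then $\mathcal M$ has a semi-orthogonal decomposition into $D^b(\mathcal W)$ and $p-\mathbb D$ copies of $D^b(\mathbb A^l)$.*

This is the wild counterpart of [KPS18, Theorem B]. In the crepant case it gives a basis of $K_0(\mathcal W)$ consisting of tautological bundles, as in [GV83].

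Posva and Yasuda degenerate linear $\mathbb Z/p$-actions into $\alpha_p$-actions. They ask whether the family of quotients has a simultaneous resolution, and whether its central fiber is the $\alpha_p$-quotient [PY26, §§3 and 6]. Both answers are positive, and the resolution extends to characteristic $0$.

**Theorem 3** (Theorem 3.3 and Proposition 3.5). *The family of linear quotients by the Tate–Oort group scheme has a projective simultaneous resolution over its mixed characteristic base. Along the line joining $\mathbb Z/p$ to $\alpha_p$, the quotient commutes with passing to fibers.*

The resolutions in case (I) are not new one at a time. For $\alpha_p$, the stack $\mathcal W$ was constructed in [PY26]. For $\mathbb Z/p$, its coarse space was constructed by Fan and Li [FL26], who also show that crepant resolutions by varieties rarely exist. What we add is a global presentation, valid over the whole base.

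Our method is to realize $[V/G]$ and $\mathcal W$ as open substacks of one smooth stack $[Z/H]$, with $H$ connected. We identify $D^b(\mathcal W)$ with a subcategory of $D^b([Z/H])$ defined by bounds on weights, following the window method of [Tel00, Seg11, HL15, BFK19]. That method does not apply to $[V/G]$. Instead we show that everything outside the window is accounted for by objects that vanish on $[V/G]$. The reduction of weights by Koszul complexes on flag bundles is adapted from [ŠVdB17].

We do not treat arbitrary finite group schemes; see Question 6.3.

## 2. Preliminaries

### 2.1. Notations and conventions

We write $D^b$ for the bounded derived category of coherent sheaves. Subcategories are *generated* as thick subcategories, unless stated otherwise.

A semi-orthogonal decomposition $\mathcal B=\langle\mathcal A,\mathcal C\rangle$ consists of thick subcategories with $\operatorname{Hom}(\mathcal C,\mathcal A)=0$, such that every $F\in\mathcal B$ lies in a triangle $C\to F\to A$ with $C\in\mathcal C$ and $A\in\mathcal A$. Inside $D^b$ it suffices that $\mathcal A$ and $\mathcal C$ satisfy this vanishing and generate $\mathcal B$. Indeed the triangle is functorial and idempotents split.

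Let a linear algebraic group $H$ act on a smooth affine variety $Z$. Every object of $D^b([Z/H])$ is a bounded complex of vector bundles, and sheaf cohomology on $[Z/H]$ is rational cohomology of $H$. A finite-dimensional representation $E$ defines a vector bundle, which we also denote by $E$.

### 2.2. Two lemmas

**Lemma 2.1.** *Let $P=P_0\ltimes U$ be a linear algebraic group. Let $\gamma\colon\mathbb G_m\to P_0$ be a central one-parameter subgroup whose weights on $k[U]$ are non-negative. If all the $\gamma$-weights of a $P$-module $N$ are positive, then $H^*(P,N)=0$.*

*Proof.* The Hochschild complex $N\otimes k[U]^{\otimes\bullet}$ shows that each $H^j(U,N)$ has positive weights. The category of $P_0$-modules splits according to the $\gamma$-weight, so $H^i(P_0,H^j(U,N))=0$. We conclude by the Hochschild–Serre spectral sequence. ∎

**Lemma 2.2.** *Let $V$ be a representation of a finite group scheme $G$. The smallest triangulated subcategory of $D^b([V/G])$ containing $\mathcal O_V\otimes E$ for all simple $G$-modules $E$ is the whole category.*

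*Proof.* Let $S=k[V][h]$, with its standard grading and with $h$ invariant. By the Rees construction, every coherent sheaf on $[V/G]$ has the form $N/(h-1)N$ for a finitely generated graded equivariant $S$-module $N$. This operation is exact on graded modules.

Resolve $N$ by modules $S\otimes E$, with $E$ a finite-dimensional graded $G$-module. After finitely many steps the kernel $N'$ is free over $S$. Its part $E'$ of lowest degree generates a submodule $S\otimes E'$ with free quotient. By induction $N'$ is filtered by modules of this form. Finally, we filter each $G$-module by simple ones. ∎

### 2.3. A criterion for localization

In this sub-section $H$ is either $\mathrm{GL}_n$ or the group $\mathbb G_a\rtimes\mathbb G_m$ of affine transformations of a line. Its weights are $n$-tuples of integers, with $n=1$ in the second case. Let $\mathfrak X=[Z/H]$ with $Z$ smooth and affine.

**Definition 2.3.** For an interval $I\subseteq\mathbb Z$, the *window* $\mathcal C_I\subseteq D^b(\mathfrak X)$ is generated by the representations whose weights have all their entries in $I$.

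Let $\mathcal U\subseteq\mathfrak X$ be the non-vanishing locus of a semi-invariant $\delta\in k[Z]$. We assume that $\mathcal U\cong[V/G]$ over $BH$, for a finite subgroup scheme $G\subset H$ and a representation $V$. We also assume that every simple $G$-module extends to $H$.

**Proposition 2.4.** *Let $b_0\ge1$. Suppose that for every $b\ge b_0$ there is a decomposition*
$$\mathcal C_{(-\infty,b)}=\langle\mathcal A,\mathcal C_{[0,b)}\rangle\quad\text{with}\quad\mathcal A|_{\mathcal U}=0.\tag{$*_b$}$$
*Then the restriction $\mathcal C_{[0,b)}\to D^b(\mathcal U)$ is a localization for every $b\ge b_0$.*

*Proof.* For a thick subcategory $\mathcal B\subseteq D^b(\mathfrak X)$, let $\overline{\mathcal B}$ be its quotient by the objects that vanish on $\mathcal U$.

We first show that $\overline{\mathcal C_{\mathbb Z}}\to D^b(\mathcal U)$ is an equivalence. View $\delta$ as a section of a line bundle $\mathcal L$ given by a character. Rational cohomology commutes with filtered colimits, so
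$$\operatorname{Hom}_{\mathcal U}(F,F')=\varinjlim_j\operatorname{Hom}_{\mathfrak X}(F,F'\otimes\mathcal L^j).$$
The maps $\delta^j\colon F'\to F'\otimes\mathcal L^j$ are invertible in $\overline{\mathcal C_{\mathbb Z}}$. Hence every morphism over $\mathcal U$ comes from $\overline{\mathcal C_{\mathbb Z}}$, and a morphism that vanishes over $\mathcal U$ vanishes in $\overline{\mathcal C_{\mathbb Z}}$. So the functor is fully faithful. Its essential image is then triangulated, and Lemma 2.2 shows that it is everything.

Next, suppose that $\mathcal B=\langle\mathcal A,\mathcal C\rangle$ or $\mathcal B=\langle\mathcal C,\mathcal A\rangle$ with $\mathcal A|_{\mathcal U}=0$. Then $\mathcal C\cong\mathcal B/\mathcal A$, and therefore $\overline{\mathcal C}\cong\overline{\mathcal B}$.

Fix $j\ge0$. Intersecting $(*_b)$ with $\mathcal C_{[-j,b)}$ gives $\overline{\mathcal C_{[0,b)}}\cong\overline{\mathcal C_{[-j,b)}}$. Dualize $(*_{b+j})$ and twist by the character of weight $(b-1,\dots,b-1)$. This gives
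$$\mathcal C_{[-j,\infty)}=\langle\mathcal C_{[-j,b)},\mathcal A'\rangle\quad\text{with}\quad\mathcal A'|_{\mathcal U}=0.$$
So the inclusion induces an equivalence $\overline{\mathcal C_{[0,b)}}\cong\overline{\mathcal C_{[-j,\infty)}}$ for all $j$. The increasing union of the $\mathcal C_{[-j,\infty)}$ is $\mathcal C_{\mathbb Z}$, and Verdier quotients commute with increasing unions. ∎

## 3. Simultaneous resolution of linear quotients of order $p$

### 3.1. The Tate–Oort family

Fix integers $0\le d_1,\dots,d_l\le p-1$ with $\mathbb D\ge2$. Following [Rei19], let
$$B=\operatorname{Spec}\mathbb Z_{(p)}[a,t]/(at^{p-1}+p),\qquad \wp(u,w)=w^p-a\sum_{j=1}^{p-1}\frac1p\binom pj t^{j-1}u^{p-j}w^j.$$
Then $t^p\wp(u,w)=(u+tw)^p-u^p$. As $t$ is not a zero divisor on $B$, it follows that
$$\wp(u,z+w)=\wp(u,z)+\wp(u+tz,w).\tag{3.1}$$

Let $H$ be the $B$-group of transformations $w\mapsto cw+z$. The Tate–Oort group scheme is its finite flat subgroup
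$$G=\{c=1+tz,\ \wp(1,z)=0\}.$$
Let $V$ be the space of tuples $Q=(Q_1,\dots,Q_l)$ of polynomials $Q_\lambda=\sum_{i\le d_\lambda}y_{\lambda,i}w^i$. The group $H$ acts on $V$ by substitution. We denote by $V^0\cong\mathbb A^l$ the subspace of constant tuples.

The geometric fibers of the $G$-action are as follows.

- If $t\ne0$, then $G\cong\mu_p$ acts on $(1+tw)^i$ with weight $i$.
- If $t=0$ and $a\ne0$, then $G\cong\mathbb Z/p$ acts with Jordan blocks of sizes $d_\lambda+1$.
- If $t=a=0$, then $G=\alpha_p$ acts through $d/dw$.

Over the line $\operatorname{Spec}k[s]\to B$ given by $t=0$ and $a=s^{p-1}$, we obtain the family of [PY26, §3]. Indeed, write the translation by $s$ as $\sigma=1+s\Delta$. Then $\Delta$ is a nilpotent Jordan block in the basis $w(w-s)\cdots(w-(i-1)s)/i!$.

### 3.2. Construction of the resolution

Let $Z=V\times\mathbb A^2_{u,f}$. By (3.1), the formula
$$(Q,u,f)\cdot(c,z)=\Big(Q(cw+z),\ c^{-1}(u+tz),\ c^{-p}\big(f-\wp(u,z)\big)\Big)$$
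defines a right action of $H$ on $Z$. The subgroup $\mathbb G_m$ gives the grading
$$\deg y_{\lambda,i}=i,\qquad\deg u=\deg z=\deg w=-1,\qquad\deg f=-p.$$
The function $\delta=u^p+t^pf$ is semi-invariant. In $\mathfrak X=[Z/H]$ we consider the open substacks
$$\mathcal U=\{\delta\ne0\}\quad\text{and}\quad\mathcal W=\{Q\notin V^0\}.$$
Let $R$ be the coordinate ring of $\{f=0\}=V\times\mathbb A^1_u$, and let $\mathfrak Y=[\operatorname{Spec}R/\mathbb G_m]$.

**Lemma 3.1.** *The morphism $\pi\colon\mathfrak Y\to\mathfrak X$ is finite flat of degree $p$, with $\pi_*\mathcal O=\mathcal O[w]/(\wp(u,w)-f)$. Moreover $\mathcal U\cong[V/G]$.*

*Proof.* The point $(Q,u,f)\cdot(c,z)$ lies in $\{f=0\}$ if and only if $\wp(u,z)=f$. This gives the first statement. We have $\pi^{-1}\mathcal U=[\{u\ne0\}/\mathbb G_m]=V$. The stabilizer of $(u,f)=(1,0)$ is $G$, so $V\times_{\mathcal U}V=V\times G$. ∎

**Proposition 3.2.** *After base change to any noetherian affine $B$-scheme, $\mathcal W$ is a smooth tame Deligne–Mumford stack with cyclic stabilizers. It has a proper morphism $g$ to the quotient $V/G$ formed over that base, and its coarse space is projective over $V/G$. The morphism $g$ identifies $\mathcal W\cap\mathcal U$ with the open subset $(V\setminus V^0)/G$.*

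*Proof.* Smoothness is clear. Consider a geometric point of $\mathcal W$. Some $Q_\lambda$ has degree $e$ with $0<e<p$. The coefficient of $w^{e-1}$ in $Q_\lambda(w+z)-Q_\lambda(w)$ is $ey_{\lambda,e}z$, so the stabilizer in $\mathbb G_a$ is trivial as a group scheme. The leading coefficient then shows that the stabilizer in $H$ embeds in $\mu_e$. In particular $G$ acts freely on $V\setminus V^0$.

The $\mathbb G_a$-action induces on $\operatorname{Spec}R$ the finite locally free groupoid $\{\wp(u,z)=0\}$. By Lemma 3.1 this groupoid presents $[Z/\mathbb G_a]$. Let $R'\subseteq R$ be its graded ring of invariants. By [SGA3, V, 4.1], the ring $R$ is integral over $R'$, so $R'$ is finitely generated.

By integrality, the locus $\{Q\notin V^0\}$ is the union of the open sets $\{h\ne0\}$ for $h\in R'$ homogeneous of positive degree. On each of them the groupoid has trivial stabilizers. So it is an equivalence relation with quotient $\operatorname{Spec}R'[1/h]$, again by *loc. cit.* Therefore $\mathcal W$ is the stacky Proj of $R'_{\ge0}$. It is proper over $\operatorname{Spec}R'_0$, with coarse space $\operatorname{Proj}R'_{\ge0}$.

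The ring $R_0$ is the polynomial ring in the $u^iy_{\lambda,i}$, and setting $u=1$ identifies it with $\mathcal O(V)$. Invariance can be tested where $u\ne0$. Hence $R'_0=\mathcal O(V)^G$ by Lemma 3.1. The last statement follows from the freeness of the action on $V\setminus V^0$. ∎

**Theorem 3.3.** *There is a smooth $B$-scheme $\widetilde W$ such that, for every noetherian affine $B$-scheme $B'$, there is a projective morphism $\widetilde W_{B'}\to V_{B'}/G_{B'}$ that is birational on every fiber.*

*Proof.* We use [Ber17, Theorem 1.2]: a smooth tame stack with diagonalizable stabilizers over a quasi-compact base admits a sequence of blow-ups and root constructions, with centers smooth over the base, after which the coarse space is smooth over the base. The sequence commutes with arbitrary base change.

Apply this to $\mathcal W$, and let $\widetilde W$ be the final coarse space. On coarse spaces, the blow-ups induce projective, fiberwise birational morphisms and the root constructions induce isomorphisms. Coarse spaces of tame stacks commute with base change, so Proposition 3.2 concludes the proof. ∎

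**Remark 3.4.** Where $t\ne0$, we can use $\mathbb G_a$ to set $u=0$. Then $\mathfrak X=[V\times\mathbb A^1_f/\mathbb G_m]$, and $\mathcal W$ is the toric weighted blow-up of the cyclic quotient $\frac1p(0,1,\dots,d_1,\dots,0,1,\dots,d_l)$. So the wild resolutions are smooth specializations of a toric stack in characteristic $0$.

### 3.3. The central fiber

**Proposition 3.5.** *Over the line $\operatorname{Spec}k[s]$ of §3.1, the fibers of $V/G$ are the quotients of the fibers of $V$.*

*Proof.* The $G$-modules are the modules over $k[s][\Delta]/(\Delta^p)$. Let $J_j=k[s][\Delta]/(\Delta^j)$ for $1\le j\le p$. This is the restriction to $G\subset\mathrm{SL}_2$ of the simple module of dimension $j$, so it is self-dual. Call a module *split* if it is a direct summand of a finite sum of modules $J_j$. Invariants of split modules commute with base change. So it suffices to show that $\mathcal O(V)$ is a direct sum of split modules.

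For $j<p$ we have $J_2\otimes J_j\cong J_{j+1}\oplus J_{j-1}$ by the Clebsch–Gordan formula, and $J_2\otimes J_p$ is projective. Thus $J_j$ is a summand of $J_2^{\otimes(j-1)}$, and split modules are stable under tensor products. We may therefore assume that $\mathcal O(V)=\operatorname{Sym}J_{d+1}$ with $d\ge1$.

Choose a basis $x_0,\dots,x_d$ of $J_{d+1}$ with $\Delta x_i=x_{i+1}$. Let $N(d,e)$ be the module of forms of degree $e$ whose degree in $x_0$ is less than $p$. The invariant $\prod_{j=0}^{p-1}\sigma^j(x_0)$ is monic of degree $p$ in $x_0$. By Euclidean division, $\mathcal O(V)$ is a direct sum of copies of the $N(d,e)$. For $e<p$ the module $N(d,e)$ is a summand of $J_{d+1}^{\otimes e}$, so it is split.

We claim that $N(d,e)$ is projective for $e\ge p-1$. Consider the exact sequences
$$0\to N(d,e-1)\xrightarrow{\,x_d\,}N(d,e)\to N(d-1,e)\to0.$$
If two of the terms are projective, so is the third: this can be tested on fibers, where projective modules are injective. The module $N(p-1,e)$ is projective for $0<e<p$, being a summand of $J_p^{\otimes e}$. By descending induction on $d$, the module $N(d,e)$ is projective for $p-d\le e\le p-1$. This proves the claim for $e=p-1$. For $e\ge p$ we have $N(0,e)=0$, and the claim follows by induction on $d+e$. ∎

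## 4. Derived categories of linear $\mathbb Z/p$- and $\alpha_p$-quotients

We now work over $k$, with $t=0$ and $a\in\{0,1\}$. We write $\mathcal O(j)$ for the line bundle whose sections are the $\mathbb G_a$-invariants of degree $j$. As $H$ is solvable, $\mathcal C_I$ is generated by the $\mathcal O(j)$ with $j\in I$.

The degrees of the coordinates on $Z$ add up to $\mathbb D-1-p$, and the coordinate on $\mathbb G_a$ has degree $-1$. Hence $\omega_{\mathcal W}=\mathcal O(p-\mathbb D)$. The section $u^{\mathbb D-p}$ trivializes this sheaf over $\mathcal W\cap\mathcal U$, whose complement in $X$ has codimension at least $2$. So
$$K_{\mathcal W}=g^*K_X+(\mathbb D-p)\cdot\{u=0\}.\tag{4.1}$$

### 4.1. The resolution as a window

Let $\mathfrak Z=[V^0\times\mathbb A^2/H]$ be the complement of $\mathcal W$. It is cut out by the $y_{\lambda,i}$ with $i>0$, whose span is $H$-stable. The Koszul resolution of $\mathcal O_{\mathfrak Z}$ has extreme terms $\mathcal O$ and $\mathcal O(-\mathbb D)$. Its other terms are filtered by sheaves $\mathcal O(-j)$ with $0<j<\mathbb D$.

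**Proposition 4.1.** *If $I$ consists of $\mathbb D$ consecutive integers, the restriction $\mathcal C_I\to D^b(\mathcal W)$ is an equivalence.*

*Proof.* The local cohomology of $k[Z]$ along $V^0\times\mathbb A^2$ lies in degrees at most $-\mathbb D$, and $k[\mathbb G_a]$ lies in non-positive degrees. Lemma 2.1, applied to the inverse of the standard one-parameter subgroup, gives $R\Gamma_{\mathfrak Z}(\mathfrak X,\mathcal O(j))=0$ for $j>-\mathbb D$. So the restriction is fully faithful, and its essential image is thick.

The Koszul complex is exact on $\mathcal W$, so the image contains every $\mathcal O(j)$. These sheaves generate $D^b(\mathcal W)$, because $\mathcal W$ is the quotient of a smooth quasi-affine variety by $\mathbb G_m$. ∎

### 4.2. The localization

**Notation 4.2.** We let $\mathcal P=\pi_*\mathcal O$. For $1\le j\le p$ we let $\mathcal R_j\subseteq\mathcal P$ be the sub-bundle spanned by $1,w,\dots,w^{j-1}$. Then $\mathcal R_j/\mathcal R_{j-1}=\mathcal O(j-1)$, and $\mathcal R_j|_{\mathcal U}$ is the bundle attached to the indecomposable $G$-module of dimension $j$. We let
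$$\mathcal M=\mathcal C_{[0,p)},$$
which is the category generated by the $\mathcal R_j$.

Let $\mathcal S_j$ be the pushforward to $\mathfrak X$ of the sheaf $\mathcal O(j)$ on the divisor $\{u=0\}=[V/\mathbb G_m]$ of $\mathfrak Y$. It vanishes on $\mathcal U$. The exact sequence
$$0\to\mathcal P(j+1)\xrightarrow{\,u\,}\mathcal P(j)\to\mathcal S_j\to0$$
shows that
$$\operatorname{Cone}\big(\mathcal O(j)\to\mathcal S_j\big)\in\mathcal C_{[j+1,j+p]}.\tag{4.2}$$
By adjunction we have
$$R\operatorname{Hom}(\mathcal O(i),\mathcal S_j)=k[V]_{j-i},\tag{4.3}$$
which is zero for $j<i$ and is $k[V^0]$ for $j=i$.

**Theorem 4.3.** *For $b\ge p$, the restriction $\mathcal C_{[0,b)}\to D^b([V/G])$ is a localization. In particular, if $\mathbb D\ge p$ we obtain a localization*
$$\Phi\colon D^b(\mathcal W)\cong\mathcal C_{[p-\mathbb D,p)}\longrightarrow D^b([V/G]).$$

*Proof.* Let $\mathcal A$ be generated by the $\mathcal S_j$ with $j<0$. By (4.2), the categories $\mathcal A$ and $\mathcal C_{[0,b)}$ generate $\mathcal C_{(-\infty,b)}$. By (4.3) we have $\operatorname{Hom}(\mathcal C_{[0,b)},\mathcal A)=0$. So $(*_b)$ holds. The only simple $G$-module is trivial, so Proposition 2.4 applies. The second statement follows by twisting and by Proposition 4.1. ∎

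Both functors in the definition of $\Phi$ are restrictions. So $\Phi$ is $k[X]$-linear and is the identity over $\mathcal W\cap\mathcal U$.

### 4.3. Semi-orthogonal decompositions

**Theorem 4.4.** *Let $\mathcal F_j=\mathcal O_{\mathfrak Z}(j)$. Each $\mathcal S_j$ and each $\mathcal F_j$ generates a copy of $D^b(\mathbb A^l)$ in $D^b(\mathfrak X)$, and*
$$D^b(\mathcal W)\cong\langle\mathcal S_{p-\mathbb D},\dots,\mathcal S_{-1},\mathcal M\rangle\quad\text{if }\mathbb D\ge p,$$
$$\mathcal M\cong\langle\mathcal F_{p-1},\dots,\mathcal F_{\mathbb D},D^b(\mathcal W)\rangle\quad\text{if }\mathbb D\le p.$$
*In both cases $\mathcal R_1,\dots,\mathcal R_p$ form a basis of $K_0(\mathcal M)$.*

*Proof.* By (4.2) and (4.3), for $j\le i$ we have $R\operatorname{Hom}(\mathcal S_i,\mathcal S_j)=R\operatorname{Hom}(\mathcal O(i),\mathcal S_j)$. This is zero for $j<i$, and is the algebra $k[V^0]$ for $j=i$. Together with (4.2), this gives the first decomposition, inside $\mathcal C_{[p-\mathbb D,p)}$.

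The Hochschild complex of $\mathbb G_a$ with coefficients in $k[V^0][u,f]$ lies in non-positive degrees, and its degree zero part has cohomology $k[V^0]$. So $R\operatorname{Hom}(\mathcal O(i),\mathcal F_j)$ is zero for $i<j$ and is $k[V^0]$ for $i=j$. The cone of $\mathcal O(j)\to\mathcal F_j$ lies in $\mathcal C_{[j-\mathbb D,j)}$. The second decomposition follows in the same way, using $\mathcal C_{[0,\mathbb D)}\cong D^b(\mathcal W)$.

The stacks $\mathfrak X$ and $\mathfrak Z$ are iterated torsors under vector bundles over $BH$. By homotopy invariance and localization for equivariant coherent sheaves [Tho87],
$$K_0(\mathcal W)=\mathbb Z[x^{\pm1}]\Big/\Big(\prod_\lambda\prod_{i=1}^{d_\lambda}(1-x^i)\Big),\qquad x=[\mathcal O(1)].$$
Any $\mathbb D$ consecutive powers of $x$ form a basis of this group. We have $K_0(\mathbb A^l)=\mathbb Z$, and the classes of the $\mathcal S_j$, $\mathcal F_j$ and $\mathcal R_j$ are unitriangular in the $[\mathcal O(j)]$. The last statement now follows from the two decompositions. ∎

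## 5. Finite general linear groups and Frobenius kernels

### 5.1. Construction of the resolution

Let $H=\mathrm{GL}_n$, let $M=k^n$ be its standard representation, and let $M^{(q)}$ be the Frobenius twist of $M$. We treat the two remaining cases together, with the following notations.

| Case | $Z$ | $\kappa$ | $b$ | $b_0$ |
|---|---|---|---|---|
| (II) | $\operatorname{Hom}(M^{(q)},M)\times M^m$ | $n(q-1)$ | $m$ | $n(q-1)$ |
| (III) | $\operatorname{Hom}(M^{(q)},k^n)\times M^m$ | $nq$ | $m-n+1$ | $n(q-1)+1$ |

In case (III) the group acts trivially on the target $k^n$. In both cases $b-b_0=m-\kappa\ge0$.

We write the points of $Z$ as $(A,x_1,\dots,x_m)$. In case (II) we put $\varphi(v)=Av^{(q)}$ for $v\in M$, and in case (III) we put $\varphi=0$. The *span* of a point is the subspace of $M$ spanned by the $\varphi^j(x_i)$ with $j\ge0$. In $\mathfrak X=[Z/H]$ we consider
$$\mathcal U=\{\det A\ne0\}\quad\text{and}\quad\mathcal W=\{\text{the span is }M\}.$$

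The group $H$ acts transitively on the invertible matrices $A$, by Lang's theorem in case (II) and because Frobenius is faithfully flat in case (III). The stabilizer of the identity is $G$. Hence $\mathcal U\cong[V/G]$.

**Proposition 5.1.** *The stack $\mathcal W$ is a smooth variety, with a projective birational morphism $g\colon\mathcal W\to X$. We have*
$$K_{\mathcal W}=g^*K_X+\frac{n(m-\kappa)}{\kappa}\operatorname{div}(\det A).$$

*Proof.* We first show that the restriction $k[Z]^H\to k[V]^G$ is bijective. It is injective because $\mathcal U$ is dense. An invariant $h\in k[V]^G$ defines the function $h(\theta x)$ on $\{\det A\ne0\}$. Here $\theta$ is any invertible solution of $\theta^{(q)}=\theta A$ in case (II), and of $\theta^{(q)}=A$ in case (III). These equations show that $k[Z][\theta]$ is spanned over $k[Z]$ by the monomials of degree less than $q$ in each entry of $\theta$. So $h(\theta x)$ is integral over $k[Z]$, and it is regular on $Z$ by normality.

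The maximal minors of the family $(\varphi^jx_i)$ are semi-invariants of weight $\det$. So the points of $\mathcal W$ are semistable for $\det$. Suppose conversely that the span $M'$ of a point is a proper subspace. Let $\gamma(c)$ act by $1$ on $M'$ and by $c^{-1}$ on a complement. Since $M'$ is $\varphi$-stable, the point has a limit under $\gamma(c)$ as $c\to0$. Hence every semi-invariant whose weight is a positive power of $\det$ vanishes there.

The affine open subset of $Z$ where a given minor is invertible is the product of $H$ and the slice where the corresponding vectors form the standard basis. Thus $\mathcal W$ is a smooth variety and is the GIT quotient of $Z$ for $\det$. In particular it is projective over $\operatorname{Spec}k[Z]^H=X$.

The intersection $\mathcal W\cap\mathcal U$ is $V^\circ/G$. Here $V^\circ$ consists of the $n\times m$ matrices whose rows are independent over $\mathbb F_q$ in case (II), and over $k$ in case (III). This is the locus where $G$ acts freely, and its complement has codimension $b\ge2$. So $g$ is birational.

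The determinant of the representation $Z$ is $(\det M)^{m-\kappa}$, so $\omega_{\mathcal W}=(\det M)^{\kappa-m}$. On the other hand $\det A$ is a section of $(\det M)^{-\kappa/n}$. So $(\det A)^{m-\kappa}$ is a section of $\omega_{\mathcal W}^{\kappa/n}$ that generates it over $V^\circ/G$. The formula follows. ∎

### 5.2. The resolution as a window

**Proposition 5.2.** *The restriction $\mathcal C_{[0,b)}\to D^b(\mathcal W)$ is fully faithful.*

*Proof.* Let $E$ be a representation whose weights have all their entries greater than $-b$. It suffices to show that $R\Gamma(\mathfrak X,E)=R\Gamma(\mathcal W,E)$.

For $1\le r\le n$, consider the open substack where the span has codimension at most $r$. Inside it, let $\mathfrak S$ be the closed substack cut out by the minors of $(\varphi^jx_i)$ of size $n-r+1$. We have to show that the cohomology of $E$ with supports in $\mathfrak S$ vanishes.

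Over $\mathfrak S$ the span is a $\varphi$-stable sub-bundle of corank $r$. Fix a decomposition $M=M'\oplus M''$ with $\dim M''=r$, and let $P\subset H$ be the stabilizer of $M'$. Let $\overline S\subset Z$ be the linear subspace where all the $x_i$ lie in $M'$ and $\varphi(M')\subseteq M'$. Then $\mathfrak S=[S/P]$, where $S\subseteq\overline S$ is the open subset on which the span equals $M'$.

So $\mathfrak S$ is smooth, and its normal bundle $\mathcal N$ lies in an exact sequence
$$0\to\mathcal O_S\otimes\operatorname{Hom}(M',M'')\to\mathcal O_S\otimes(Z/\overline S)\to\mathcal N\to0.$$
We have $Z/\overline S=(M'')^m\oplus\operatorname{Hom}(M'^{(q)},M'')$ in case (II), and $Z/\overline S=(M'')^m$ in case (III). So $\mathcal N$ has rank $rm$ or $r(m-n+r)$ respectively. In both cases the rank is at least $rb$.

Let $\gamma$ have weight $0$ on $M'$ and weight $1$ on $M''$. Its weights on $k[\overline S]$, and on the functions on the unipotent radical of $P$, are non-negative. The variety $S$ is covered by the non-vanishing loci of $\gamma$-invariant minors. The bundle $\mathcal N$ is generated by sections of weight $1$, and the weights of $E$ are greater than $-rb$.

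The only non-zero local cohomology sheaf of $E$ along $\mathfrak S$ has an exhaustive filtration with quotients
$$E\otimes\det\mathcal N\otimes(\operatorname{Sym}^j\mathcal N^\vee)^\vee,\qquad j\ge0.$$
The Čech complex of the above covering shows that their cohomology groups on $S$ have positive weights. By Lemma 2.1, their cohomology on $[S/P]$ vanishes. ∎

**Proposition 5.3.** *The restriction $\mathcal C_{[0,b)}\to D^b(\mathcal W)$ is essentially surjective.*

*Proof.* We use two standard facts about a noetherian scheme. A set of perfect complexes generates all perfect complexes if its right orthogonal in the quasi-coherent derived category is zero [Nee96, Theorem 2.1]. A quasi-coherent complex is zero if its derived fibers at all points are zero [Nee92].

Let $F\ne0$ be a quasi-coherent complex on $\mathcal W$ that is right orthogonal to $\mathcal C_{[0,b)}$. By its *support* we mean the set of points with non-zero derived fiber. The hypotheses on $F$ are preserved by extension of the base field.

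**Claim.** *After a field extension $\Omega/k$, there is a section of $M^{b-1}$ whose zero locus meets the support of $F$ in a non-empty subset of an affine open set.*

In case (III), take an $\Omega$-point $o$ of the support. The kernel of $x\colon\Omega^m\to M_o$ has dimension $m-n=b-1$. A basis of this kernel gives $b-1$ sections of $M$. At their common zeros, $x$ has the same kernel as at $o$. So any minor of $x$ that is invertible at $o$ is invertible at all these points. The non-vanishing locus of a minor is affine.

In case (II), let $\nu(o)$ be the dimension of the subspace of $M_o$ spanned by the $\varphi^j(x_i)$ with $i<m$. Choose a geometric point $o\in\mathcal W(\Omega)$ of the support for which $\nu=\nu(o)$ is minimal.

The twisted polynomial ring $\Omega\{\varphi\}$, in which $\varphi c=c^q\varphi$, is a principal left ideal domain. It acts on the sections of $M$ over $\mathcal W_\Omega$. The kernel of
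$$(x_1,\dots,x_{m-1})\colon\Omega\{\varphi\}^{m-1}\to M_o$$
is generated by $m-1$ elements. They give $m-1$ sections of $M$ that vanish at $o$. Choose $v_1,\dots,v_\nu$ among the $\varphi^j(x_i)$ with $i<m$ so that they form a basis of the image in $M_o$.

Let $o'$ be a common zero of the $m-1$ sections that lies in the support. Every linear relation among the $\varphi^j(x_i)$ with $i<m$ that holds at $o$ also holds at $o'$. So at $o'$ these vectors lie in the subspace spanned by $v_1,\dots,v_\nu$. By minimality of $\nu$, the $v_i$ are independent at $o'$. The quotient of $M_{o'}$ by this $\varphi$-stable subspace has dimension $n-\nu$ and is generated by $x_m$ under $\varphi$. Hence
$$v_1,\dots,v_\nu,\ x_m,\ \varphi(x_m),\ \dots,\ \varphi^{n-\nu-1}(x_m)$$
is a basis of $M_{o'}$. So one fixed minor is invertible at all such points $o'$. This proves the claim.

Let $\mathcal K$ be the Koszul complex of the section, and let $\iota\colon U\to\mathcal W_\Omega$ be the affine open set. The support of $F\otimes\mathcal K$ is non-empty and contained in $U$. Comparing fibers, we get $F\otimes\mathcal K\cong\iota_*\iota^*(F\otimes\mathcal K)$. Since $U$ is affine, it follows that $R\Gamma(F\otimes\mathcal K)\ne0$.

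But the terms of $\mathcal K$ are dual to the representations $\bigwedge^j(M^{b-1})$, whose weights have entries in $[0,b)$. This contradicts the orthogonality of $F$. ∎

### 5.3. The localization

Let $B_n\subset H$ be the group of lower triangular matrices. It preserves the line spanned by the last basis vector $e_n$. For a weight $\chi$ we write $H^i(\chi)=R^i\operatorname{ind}_{B_n}^H\chi$ and $|\chi|=\sum_i\chi_i$. We put $\varrho=(n-1,\dots,1,0)$. We use the following results.

- If $\chi$ is dominant, then $H^i(\chi)=0$ for $i>0$. The module $H^0(\chi)$ contains the simple module $L(\chi)$ once, and its other composition factors have smaller highest weights [Jan03, II.2 and II.4.5].
- Let $\chi^++\varrho$ be the non-increasing rearrangement of $\chi+\varrho$. Every composition factor of $H^i(\chi)$ has highest weight at most $\chi^+$ in the dominance order. This follows from the strong linkage principle [Jan03, II.6.13].

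**Proposition 5.4.** *Condition $(*_{b'})$ of Proposition 2.4 holds for every $b'\ge b_0$.*

*Proof.* Let $Z'\subset Z$ be the $B_n$-stable subspace where the last column of $A$ vanishes. For a weight $\chi$, let $\mathcal S_\chi$ be the derived pushforward of $\mathcal O_{Z'}\otimes\chi$ along the flag bundle $[Z/B_n]\to\mathfrak X$. It vanishes on $\mathcal U$. Let $\mathcal A$ be generated by the $\mathcal S_\chi$ with $\chi$ dominant, $\chi_1<b'$ and $\chi_n<0$. Fix such a weight $\chi$.

*Orthogonality.* Let $E$ be a representation whose weights have non-negative entries. Then
$$R\operatorname{Hom}(E,\mathcal S_\chi)=R\Gamma(B_n,\,k[Z']\otimes E^\vee\otimes\chi).$$
Let $\gamma(c)=\operatorname{diag}(1,\dots,1,c^{-1})$. Write $B_n=(B_{n-1}\times\mathbb G_m)\ltimes U$, where $U$ consists of the unipotent matrices that differ from the identity only in the last row. The weights of $\gamma$ on $k[Z']$, on $E^\vee$ and on $k[U]$ are non-negative. Its weight on $\chi$ is $-\chi_n>0$. So the complex vanishes by Lemma 2.1.

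*Generation.* Let $\epsilon_1,\dots,\epsilon_n$ be the weights of $M$. The Koszul resolution of $\mathcal O_{Z'}\otimes\chi$ is filtered by line bundles indexed by the subsets $T\subseteq\{1,\dots,n\}$. Their weights are
$$\chi^T=\chi+q|T|\epsilon_n-\sum_{i\in T}\epsilon_i\ \ \text{in case (II)},\qquad\chi^T=\chi+q|T|\epsilon_n\ \ \text{in case (III)}.$$
So $\mathcal S_\chi$ is an iterated extension of $H^0(\chi)$ and of shifts of the $H^i(\chi^T)$ with $T\ne\emptyset$.

The first $n-1$ entries of $\chi^T+\varrho$ are at most $b'+n-2$. As $\chi_n\le-1$, the last entry is at most $qn-2$ in case (II) and at most $qn-1$ in case (III). In both cases this bound equals $b_0+n-2$. By the linkage principle, the weights of $H^i(\chi^T)$ therefore have all their entries less than $b'$. In particular $\mathcal A\subseteq\mathcal C_{(-\infty,b')}$.

It remains to show that $\mathcal A$ and $\mathcal C_{[0,b')}$ generate $L(\chi)$ for every dominant $\chi$ with $\chi_1<b'$. We use descending induction on $|\chi|$, which is at most $n(b'-1)$. For fixed $|\chi|$ we use induction on the dominance order.

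If $\chi_n\ge0$, then $L(\chi)\in\mathcal C_{[0,b')}$. Otherwise $\mathcal S_\chi\in\mathcal A$. Since $|\chi^T|>|\chi|$ for $T\ne\emptyset$, the $H^i(\chi^T)$ are generated by the first induction. Hence so is $H^0(\chi)$, and then so is $L(\chi)$ by the second induction. ∎

**Theorem 5.5.** *In cases (II) and (III), the composition*
$$\Phi\colon D^b(\mathcal W)\cong\mathcal C_{[0,b)}\longrightarrow D^b([V/G])$$
*is a localization. It is $k[X]$-linear and is the identity over $V^\circ/G$.*

*Proof.* The equivalence is given by Propositions 5.2 and 5.3. Every simple $G$-module extends to $\mathrm{GL}_n$, by Steinberg's restriction theorem [Ste63] in case (II) and by [Jan03, II.3.15] in case (III). As $b\ge b_0$, Propositions 2.4 and 5.4 apply. The last statement holds because both functors are restrictions. ∎

## 6. Comparison with skew group algebras

Let $\Lambda=k[V]\#G$, which is isomorphic to its opposite ring. Coherent sheaves on $[V/G]$ are the finitely generated $\Lambda$-modules. For groups of order $p$, the functor $\Phi$ is represented by an explicit bundle, as in the tame case. This bundle also detects whether $X$ is canonical.

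**Proposition 6.1.** *Let $G$ be $\mathbb Z/p$ or $\alpha_p$, let $\mathbb D\ge2$, and let $\mathcal P=\pi_*\mathcal O$.*

1. *If $\mathbb D\ge p$, then $R\operatorname{Hom}_{\mathcal W}(\mathcal P,\mathcal P)=\Lambda$ and $\Phi=R\operatorname{Hom}_{\mathcal W}(\mathcal P,-)$.*
2. *If $\mathbb D<p$, then $\mathcal P$ has non-zero higher self-extensions on $\mathcal W$.*

*Proof.* The coefficient of $w^{p-1}$ defines a perfect pairing $\mathcal P\otimes\mathcal P\to\mathcal O(p-1)$. Hence
$$R\operatorname{Hom}_{\mathfrak X}(\mathcal P,\mathcal O(j))=R\Gamma(\mathfrak Y,\mathcal O(j+1-p))=R_{j+1-p}.$$
The rings $R$ and $R[1/u]$ agree in non-positive degrees. So
$$R\operatorname{Hom}_{\mathfrak X}(\mathcal P,F)=R\operatorname{Hom}_{\mathcal U}(\mathcal P,F)\quad\text{for }F\in\mathcal C_{(-\infty,p)}.$$
Moreover $\mathcal P|_{\mathcal U}$ is the free $\Lambda$-module of rank one. If $\mathbb D\ge p$ then $\mathcal P\in\mathcal C_{[p-\mathbb D,p)}$, and (1) follows from Proposition 4.1.

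Let $e=\sum_\lambda d_\lambda\ge2$. The sheaf $\pi^*\mathcal P^\vee$ is the graded free module $\bigoplus_{i=0}^{p-1}R(-i)$. So $\operatorname{Ext}^{e-1}_{\mathcal W}(\mathcal P,\mathcal P)$ is the sum of the parts of degrees $0,-1,\dots,1-p$ of the local cohomology of $R$ along $V^0\times\mathbb A^1$. The part of degree $-\mathbb D$ is non-zero, which proves (2). ∎

**Proposition 6.2.** *In cases (II) and (III) there is an object $\mathcal P\in D^b(\mathcal W)$ such that $\operatorname{Hom}(\mathcal P,F)=H^0(\Phi F)$, functorially in $F$. It satisfies $\Phi(\mathcal P)\cong\Lambda$ and $R\operatorname{Hom}(\mathcal P,\mathcal P)=\Lambda$.*

*Proof.* We use the following representability theorem [Rou08, §4; Nee18]. Let $Y$ be a smooth variety that is projective over a finitely generated $k$-algebra $C$. A $C$-linear cohomological functor $h$ on $D^b(Y)$ is representable if $\bigoplus_ih(F[i])$ is finitely generated over $C$ for every $F$.

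We apply it to $F\mapsto H^0(\Phi(F^\vee))$ with $C=k[X]$, and let $\mathcal P$ be the dual of the representing object. Then $\mathcal P$ is left orthogonal to $\ker\Phi$. Since $\Phi$ is a localization,
$$\operatorname{Hom}(\Phi\mathcal P,\Phi F)=\operatorname{Hom}(\mathcal P,F)=\operatorname{Hom}(\Lambda,\Phi F).$$
This isomorphism of functors descends to the Verdier quotient, so $\Phi\mathcal P\cong\Lambda$ by Yoneda's lemma. Taking $F=\mathcal P[i]$ gives the last statement. ∎

This completes the proof of Theorem 1. We do not know whether $\mathcal P$ is a vector bundle in case (II).

In all three families, the inequality between windows that produces the localization is the inequality $K_{\mathcal W}\ge g^*K_X$. This suggests the following question.

**Question 6.3.** *Let $G$ be a finite group scheme acting linearly on $V$ and freely in codimension one. If $W\to V/G$ is a projective crepant resolution, is $D^b([V/G])$ a localization of $D^b(W)$?*
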